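\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\susp}{\mathsf{\Sigma}}
\newcommand{\dcat}{\mathsf{D}}
\newcommand{\dsing}{\mathsf{D}_{\rm sg}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
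\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\jac}{\operatorname{jac}}
\newcommand{\dif}{\operatorname{dif}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\kdiff}[2]{\operatorname{K}({#2}/{#1})}
\newcommand{\ndiff}[2]{\operatorname{N}({#2}/{#1})}
\newcommand{\qdiff}[2]{\operatorname{Q}({#2}/{#1})}
\newcommand{\lotimes}[1]{\otimes^{\mathbf{L}}_{#1}}

\begin{document}

\title[The square of the Jacobian ideal]{The square of the Jacobian ideal \\ annihilates cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved that if $R$ is an unmixed affine algebra over a field, or an unmixed equicharacteristic complete local ring, of dimension $d$, then the square of its Jacobian ideal annihilates $\mathrm{Ext}^{d+1}_{R}(-,-)$. The exponent two is optimal: there are normal domains, in every characteristic, for which the Jacobian ideal itself does not have this property. When embedded primes are allowed no uniform exponent exists, even in dimension one. The upper bound comes from using big Cohen-Macaulay modules to compare the Noether different with its derived version.
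\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be an affine algebra over a field or an equicharacteristic complete local ring, and let $d$ be its Krull dimension. Present $R$ as a quotient of a polynomial ring or a power series ring in $\nu$ variables. The minors of size $\nu-d$ of the Jacobian matrix of the relations generate the Jacobian ideal, $\jac(R)$. When $R$ is equidimensional, it is regular wherever this ideal does not vanish, and a power of $\jac(R)$ annihilates $\Ext^{d+1}_{R}(-,-)$. This is a theorem of Iyengar and Takahashi~\cite[Theorem~1.1]{IT}, extending work of Wang~\cite{Wang}. Equidimensionality is not listed among the hypotheses in \cite{IT}, but Liu~\cite[Example~4.11]{Liu} showed that it is needed; see also Kimura~\cite{Kimura}.

This paper determines which power is required. We call $R$ \emph{unmixed} if $\dim R/\fp=d$ for every associated prime $\fp$. Domains, and more generally reduced equidimensional rings, are unmixed.

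\begin{theorem}
\label{th:main1}
Let $R$ be an affine algebra over a field or an equicharacteristic complete local ring, of dimension $d$. If $R$ is unmixed, then
\[
\jac(R)^{2}\cdot\Ext^{d+1}_{R}(M,N)=0
\]
for all $R$-modules $M,N$.
\end{theorem}

The arguments in \cite{IT} and \cite{Kimura} give an exponent that depends on the ring, and to our knowledge no bound was known, even in terms of $d$, for domains in general. Theorem~\ref{th:main1} is deduced from Theorem~\ref{th:square}, which applies to any noetherian ring with a Noether normalization, unmixed or not, and includes mixed characteristic. Example~\ref{ex:embedded} shows that among equidimensional rings with embedded primes the exponent is unbounded, already for $d=1$.

Wang~\cite[Question~2]{Wang} asked whether the first power of $\jac(R)$ suffices, and proved that it does for Cohen-Macaulay complete local rings. Iyengar and Takahashi proved this when $R$ is equidimensional and $2\depth R_{\fp}\ge\dim R_{\fp}$ for all primes $\fp$; see \cite[Theorem~1.2]{IT}. They also gave two counterexamples to the general statement. One has an embedded prime and the other is not equidimensional, so the case of domains was left open. Our second result settles it.

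\begin{theorem}
\label{th:main2}
Let $k$ be an algebraically closed field and $t$ a positive integer. There exist a standard graded $k$-algebra $S$ that is a domain, and finitely generated $S$-modules $M,N$, such that
\[
\jac(S)\cdot\Ext^{\dim S+1}_{S}(M,N)\ne0\,.
\]
The ring $S$ satisfies Serre's condition $(S_{t})$, it is normal if $t\ge2$, and $2\depth S_{\fp}\ge\dim S_{\fp}-1$ for each $\fp$ in $\Spec S$. The completion of $S$ at its graded maximal ideal is a local domain with the same properties.
\end{theorem}

Thus two is the optimal exponent for unmixed rings, and remains so for normal domains. Moreover, the depth inequality in \cite[Theorem~1.2]{IT} cannot be relaxed by one, even for normal domains.

The proof of Theorem~\ref{th:main1} rests on the derived Noether different introduced in \cite{IT}, which annihilates $\Ext^{d+1}_{R}(-,-)$. We show that the product of any two elements of the Jacobian ideal lies in a sum of such differents. The first element gives a map of bimodules $R\to R\otimes_{A}R$, where $A$ is a Noether normalization. Multiplication by the second factors through a big Cohen-Macaulay module, and as such a module is flat over $A$, this allows one to lift the map to $R\lotimes AR$. The factorization is in the spirit of the use of the Lipman-Sathaye theorem by Hochster and Huneke to produce test elements; see \cite{LS,Hochster02}. For the connection between test ideals and maps from big Cohen-Macaulay modules to $R$, see P\'erez and R.G.~\cite{PRG}. An earlier way around the failure of flatness is to multiply by $d$ elements annihilating $\Ext^{1}_{A}(R,-)$; see \cite[Proposition~3.4]{IT16}.

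Theorem~\ref{th:main2} has two ingredients. In Section~\ref{se:polynomial} we show that if a graded ring admits no maps of low degree from its dualizing complex, then its elements of low degree fail to annihilate cohomology once enough variables are adjoined. In Section~\ref{se:examples} we verify this hypothesis, in a range that reaches the Jacobian ideal, for a general link of the product of two Calabi-Yau hypersurfaces.

\section{Differents and big Cohen-Macaulay modules}
\label{se:differents}
All rings other than DG algebras are commutative and noetherian. The main results of this section are Lemma~\ref{le:lifting} and Proposition~\ref{pr:factorization}.

\subsection*{Differents}
A \emph{Noether normalization} of a ring $R$ is a subring $A$ of finite global dimension over which $R$ is a finitely generated module. Then $A$ is a finite product of regular domains, and its global dimension is $\dim R$. Let $\mu\colon R\otimes_{A}R\to R$ be the multiplication map. The \emph{Noether different} and the \emph{K\"ahler different} are the ideals
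\[
\ndiff AR=\mu(\operatorname{ann}\Ker\mu)\quad\text{and}\quad\kdiff AR=\operatorname{Fitt}_{0}(\Omega_{R/A})\,.
\]
One has $\kdiff AR\subseteq\ndiff AR$; see \cite[(3.1)]{IT}. With $D$ the DG algebra $R\lotimes AR$, the \emph{derived Noether different} in degree zero is the ideal
\[
\qdiff AR=\operatorname{Image}\bigl(\Ext^{0}_{D}(R,D)\lra\Ext^{0}_{D}(R,R)=R\bigr).
\]
We use the following result of Iyengar and Takahashi~\cite[Theorem~2.3, Proposition~4.1]{IT}, which involves no equidimensionality hypothesis. Here $\dsing(R)$ is the bounded derived category of finitely generated $R$-modules modulo the perfect complexes.

\begin{theorem}[Iyengar and Takahashi]
\label{th:IT}
If $A$ is a Noether normalization of $R$, then $\qdiff AR$ annihilates $\dsing(R)$, as well as $\Ext^{i}_{R}(M,N)$ for all $R$-modules $M,N$ and all $i>\dim R$.
\end{theorem}

The next observation is our means of producing elements in $\qdiff AR$.

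\begin{lemma}
\label{le:lifting}
Let $A$ be a Noether normalization of $R$, and $B$ an $R$-module that is flat over $A$. If there are $R$-linear maps $R\xra{\iota}B\xra{\pi}R$ with $\pi\iota(1)=c$, then
\[
c\cdot\ndiff AR\subseteq\qdiff AR\,.
\]
\end{lemma}

\begin{proof}
Let $F\to R$ be a DG algebra resolution by flat $A$-modules, and take $D=R\otimes_{A}F$. An element $\delta$ annihilating $\Ker\mu$ defines a map $R\to R\otimes_{A}R$ of $R\otimes_{A}R$-modules, sending $1$ to $\delta$. Consider the morphisms of DG $D$-modules
\[
R\xra{\ \delta\ }R\otimes_{A}R\xra{\ \iota\otimes1\ }B\otimes_{A}R\xleftarrow{\ \simeq\ }B\otimes_{A}F\xra{\ \pi\otimes1\ }D\lra R\,.
\]
The one pointing left is a quasi-isomorphism because $B$ is flat over $A$. One thus obtains an endomorphism of $R$ in the derived category of $D$ that factors through $D\to R$. On homology it sends $1$ to $\mu((c\otimes1)\delta)=c\mu(\delta)$.
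\end{proof}

\subsection*{Traces}
The formula below is classical; we include its short proof.

\begin{lemma}
\label{le:trace}
Let $K$ be a field and $R$ a finite dimensional $K$-algebra, with trace $\tr\colon R\to K$. If $\delta=\sum_{j}x_{j}\otimes x'_{j}$ annihilates $\Ker\mu$, then $\sum_{j}x_{j}\tr(x'_{j})=\mu(\delta)$.
\end{lemma}

\begin{proof}
Let $\{e_{i}\}$ be a basis of $R$ and $\{e_{i}^{*}\}$ its dual. Since $(1\otimes e_{i})\delta=(e_{i}\otimes1)\delta$, one gets
\[
\sum_{j}x_{j}\tr(x'_{j})=\sum_{i,j}x_{j}\,e_{i}^{*}(x'_{j}e_{i})=\sum_{i,j}e_{i}x_{j}\,e_{i}^{*}(x'_{j})=\sum_{j}x_{j}x'_{j}\,.\qedhere
\]
\end{proof}

\subsection*{Big Cohen-Macaulay modules}
A module $B$ over a local ring $(R,\fm)$ is \emph{balanced big Cohen-Macaulay} if $B\ne\fm B$ and every system of parameters of $R$ is a regular sequence on $B$. Every complete local domain has such a module. This is due to Hochster~\cite{Hochster75} in equal characteristic and to Andr\'e~\cite{Andre} in mixed characteristic; see also \cite[Corollary~8.5.3]{BH}. Over a regular local ring such a module is flat~\cite[6.7]{HH}. Hence a balanced big Cohen-Macaulay $R$-module is flat over \emph{every} Noether normalization of $R$.

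\begin{proposition}
\label{pr:factorization}
Let $A$ be a complete regular local ring that is a Noether normalization of a local ring $R$, and let $U$ be the $A$-torsion submodule of $R$. For each $c\in\ndiff AR$ there exist a balanced big Cohen-Macaulay $R$-module $B$ and $R$-linear maps $R\xra{\iota}B\xra{\pi}R$ with $\pi\iota(1)-c\in U$.
\end{proposition}

\begin{proof}
Let $K$ be the field of fractions of $A$ and $\overline K$ an algebraic closure. The factors in a composition series of the $\overline K$-algebra $R\otimes_{A}\overline K$, as a module over itself, give $A$-algebra maps $\sigma_{1},\dots,\sigma_{r}\colon R\to\overline K$, possibly with repetitions. Here $r\ge1$, and the trace of $R\otimes_{A}K$ over $K$ satisfies
\[
\tr(x)=\sigma_{1}(x)+\dots+\sigma_{r}(x)\quad\text{for $x\in R$.}
\]
This element lies in $K$ and is integral over $A$, so it lies in $A$.

The subring $T$ of $\overline K$ generated by the $\sigma_{i}(R)$ is finite over $A$, hence a complete local domain. Choose a balanced big Cohen-Macaulay $T$-module $L$ and an element $v\in L\setminus\fm_{A}L$. Let $E$ be the injective hull of the residue field of $A$. As $L$ is flat over $A$, the map $E\to E\otimes_{A}L$ defined by $v$ is nonzero on the socle, and so is injective. Its Matlis dual is evaluation at $v$, from $\Hom_{A}(L,A)$ to $A$. Thus there is an $A$-linear map $\lambda\colon L\to A$ with $\lambda(v)=1$.

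Set $B=L^{r}$, with $R$ acting on the $i$th summand through $\sigma_{i}$. Each $\sigma_{i}\colon R\to T$ is a finite map of local rings of the same dimension, so it takes systems of parameters to systems of parameters. Hence $B$ is balanced big Cohen-Macaulay over $R$. Define
\[
\iota(x)=(\sigma_{1}(x)v,\dots,\sigma_{r}(x)v)\quad\text{and}\quad\Lambda(l_{1},\dots,l_{r})=\lambda(l_{1}+\dots+l_{r})\,.
\]
The map $\iota\colon R\to B$ is $R$-linear, $\Lambda\colon B\to A$ is $A$-linear, and $\Lambda\iota(x)=\lambda(\tr(x)v)=\tr(x)$.

Write $c=\mu(\delta)$, where $\delta=\sum_{j}x_{j}\otimes x'_{j}$ annihilates $\Ker\mu$, and set
\[
\pi(b)=\sum_{j}x_{j}\Lambda(x'_{j}b)\quad\text{for $b\in B$.}
\]
This map is $R$-linear because $(1\otimes x)\delta=(x\otimes1)\delta$ for $x\in R$. Finally $\pi\iota(1)=\sum_{j}x_{j}\tr(x'_{j})$, which has the same image as $c$ in $R\otimes_{A}K$, by Lemma~\ref{le:trace}.
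\end{proof}

\section{The square of the Jacobian ideal}
\label{se:square}
Let $R$ be a ring of finite dimension $d$. We write $U(R)$ for the largest ideal of $R$ whose dimension as an $R$-module is less than $d$. Each associated prime $\fp$ of $R/U(R)$ satisfies $\dim R/\fp=d$, and $R$ is unmixed precisely when $U(R)=0$. Set
\[
\dif(R)=\sum_{A}\ndiff AR\,,
\]
where $A$ ranges over the Noether normalizations of $R$. This ideal contains the sum of the K\"ahler differents, which is how the Jacobian ideal of an arbitrary noetherian ring is defined in \cite[\S3]{IT}.

\begin{theorem}
\label{th:square}
Let $R$ be a noetherian ring of dimension $d$, and set $U=U(R)$. For any Noether normalizations $A$ and $A'$ of $R$ there is an inclusion
\[
(0:U)\cdot\ndiff{A'}R\cdot\ndiff AR\subseteq\qdiff AR\,.
\]
Consequently $(0:U)\cdot\dif(R)^{2}$ annihilates $\dsing(R)$, as well as $\Ext^{i}_{R}(M,N)$ for all $R$-modules $M,N$ and all $i>d$.
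\end{theorem}

\begin{proof}
Given Theorem~\ref{th:IT}, only the inclusion needs proof. It can be checked in the completion $\widehat R$ at each maximal ideal $\fn$ of $R$. If $U_{\fn}=R_{\fn}$, then $(0:U)_{\fn}=0$ and there is nothing to do. So assume that $\fn$ contains an associated prime of $R/U$.

Let $\widehat A$ be the completion of $A$ at $\fm=\fn\cap A$. The ring $\widehat R$ is a direct factor of $R\otimes_{A}\widehat A$. Each associated prime of $R/U$ contracts to a minimal prime $\fp$ of $A$ with $\dim A/\fp=d$. Therefore $(R/U)\otimes_{A}A_{\fm}$ is torsion-free over $A_{\fm}$, and the unique minimal prime of $A$ inside $\fm$ is not in the support of $U$. These properties survive completion, so $U\widehat R$ is the $\widehat A$-torsion submodule of $\widehat R$. It is a proper submodule, and hence $\widehat A$ is a Noether normalization of $\widehat R$. The same statements hold for the completion $\widehat{A'}$ of $A'$ at $\fn\cap A'$.

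The image of $R$ generates $\widehat R$ as an $\widehat A$-module, so $\ndiff AR\widehat R\subseteq\ndiff{\widehat A}{\widehat R}$, and likewise for $A'$. Moreover
\begin{equation}
\label{eq:base-change}
\qdiff AR\widehat R=\qdiff{\widehat A}{\widehat R}\,.
\end{equation}
Indeed, $D=R\lotimes AR$ has bounded and finitely generated homology, so $R$ has a degreewise finite semifree resolution over $D$, and $\Ext^{0}_{D}(R,D)$ commutes with the flat base change $A\to\widehat A$. If $R\otimes_{A}\widehat A=\prod_{i}R_{i}$ is the decomposition into local rings, then $D\otimes_{A}\widehat A$ is the product of the $R_{i}\lotimes{\widehat A}R_{j}$, and acts on $R_{i}$ through the factor with $j=i$. This gives \eqref{eq:base-change}.

Now fix $u\in(0:U)$ and $c\in\ndiff{A'}R$. Proposition~\ref{pr:factorization}, applied to $\widehat{A'}\subseteq\widehat R$, yields a balanced big Cohen-Macaulay $\widehat R$-module $B$ and maps $\iota,\pi$ with $u\pi\iota(1)=uc$. The module $B$ is flat over $\widehat A$, so Lemma~\ref{le:lifting} gives
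\[
uc\cdot\ndiff{\widehat A}{\widehat R}\subseteq\qdiff{\widehat A}{\widehat R}\,.
\]
In view of \eqref{eq:base-change}, this is the desired inclusion.
\end{proof}

The case $r=0$ of the following result contains Theorem~\ref{th:main1}.

\begin{corollary}
\label{co:square}
Let $R$ be an affine algebra over a field or an equicharacteristic complete local ring, of dimension $d$. If $\jac(R)^{r}\cdot U(R)=0$ for some $r\ge0$, then $\jac(R)^{r+2}$ annihilates $\Ext^{d+1}_{R}(-,-)$ and $\dsing(R)$.
\end{corollary}

\begin{proof}
Present $R$ as a quotient of $k[x_{1},\dots,x_{\nu}]$ or of $k[[x_{1},\dots,x_{\nu}]]$. For a finite field extension $k'$ of $k$, the ideals $\jac(R)$ and $U(R)$ extend to the corresponding ideals of $R\otimes_{k}k'$. Extending scalars and then restricting them takes any complex to a finite sum of copies of itself, so the conclusion descends from $R\otimes_{k}k'$ to $R$.

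After such an extension and a general linear change of variables, we may assume that any $d$ of the variables generate a Noether normalization $A$ of $R$; in the complete case, take $A$ to be the power series ring on them. The ideal $\kdiff AR$ is generated by the Jacobian minors of size $\nu-d$ with respect to the other variables. Summing over all choices gives $\jac(R)\subseteq\dif(R)$, and Theorem~\ref{th:square} applies.
\end{proof}

\section{Polynomial extensions}
\label{se:polynomial}
In the remainder of the paper $k$ is an algebraically closed field. In this section $R$ is a standard graded $k$-algebra of dimension $d$, with graded maximal ideal $\fm$. Write $R$ as a quotient of a standard graded polynomial ring $P$ in $\nu$ variables, and set
\begin{equation}
\label{eq:dualizing}
W=\susp^{\nu-d}\RHom_{P}(R,P(-\nu))\,.
\end{equation}
This is a graded dualizing complex for $R$. With $(-)^{\vee}$ denoting the graded $k$-dual, it satisfies $\HH^{i}(W)\cong\HH^{d-i}_{\fm}(R)^{\vee}$ and $\mathbf{R}\Gamma_{\fm}W\simeq\susp^{-d}R^{\vee}$. We prove the following statement.

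\begin{theorem}
\label{th:polynomial}
Let $a$ be an integer such that
\begin{equation}
\label{eq:vanishing}
\Ext^{i}_{R}(W,R)_{j}=0\quad\text{whenever $i\le0$ and $j\le a-i$.}
\end{equation}
Then there exist a polynomial extension $S=R[y_{1},\dots,y_{n}]$ and finitely generated graded $S$-modules $M',N'$, with $M'$ of finite length, such that no nonzero element of $R_{a+d}$ annihilates $\Ext^{d+n+1}_{S}(M',N')$.
\end{theorem}

\subsection*{Families of truncated free modules}
Let $\Phi$ be the minimal graded free resolution of $k$ over $R$, and write $\Phi_{p}=V_{p}\otimes_{k}R$. The vector space $V_{p}$ is finite dimensional and lives in degrees $\ge p$. One has $V_{1}=R_{1}$, and $V_{2}$ can be identified with a space of minimal relations of $R$ as a quotient of the tensor algebra on $R_{1}$.

We say that a finitely generated, non-negatively graded $R$-module $L$ is \emph{$m$-free} if $L/L_{>m}\cong F/F_{>m}$ for some graded free module $F$. This holds if and only if $\Tor^{R}_{1}(k,L)$ vanishes in degrees $\le m$, and then so does $\Tor^{R}_{p}(k,L)$ for each $p\ge1$.

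The construction below was suggested by Orlov's use of vector bundles to embed glued categories in derived categories of smooth varieties~\cite{Orlov}.

\begin{lemma}
\label{le:family}
Fix $m\ge0$, and set $n=m+2$ and $\Gamma=k[y_{1},\dots,y_{n}]$. There exist integers $0=c_{0}<c_{1}<\dots<c_{m}$ and a bigraded $R\otimes_{k}\Gamma$-module $L$ with these properties.
\begin{enumerate}[\quad\rm(1)]
\item The part $L_{j}$ of $R$-degree $j$ is a finite sum of copies of $\Gamma(c_{j})$ for $0\le j\le m$, and is zero for other $j$. Moreover $L_{0}=\Gamma$.
\item For each integer $u$, the part $L^{u}$ of $\Gamma$-degree $u$ is an $m$-free $R$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct vector bundles $\mcL_{j}=\mcO(c_{j})^{r_{j}}$ on $\bbP^{n-1}$, and a graded action of $R$ on $\mcL_{0}\oplus\dots\oplus\mcL_{j}$ whose fibres are $j$-free. Start with $\mcL_{0}=\mcO$. Given $\mcL'=\mcL_{0}\oplus\dots\oplus\mcL_{j-1}$, use the differential of $\Phi\otimes_{R}\mcL'$ to define
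\[
\mcD=\Coker\bigl((V_{2}\otimes_{k}\mcL')_{j}\lra(V_{1}\otimes_{k}\mcL')_{j}=R_{1}\otimes_{k}\mcL_{j-1}\bigr).
\]
By the description of $V_{2}$, any map of sheaves $\mcD\to\mcL_{j}$ extends the action of $R$ to $\mcL'\oplus\mcL_{j}$. A fibre of $\mcL'$ has the form $F/F_{\ge j}$, with $F$ free and generated in degrees less than $j$, and the corresponding fibre of $\mcD$ is $F_{j}$. The dimension of $F_{j}$ is determined by the ranks of $\mcL_{0},\dots,\mcL_{j-1}$, so $\mcD$ is a vector bundle. Choose $c_{j}>c_{j-1}$ such that the dual of $\mcD(-c_{j})$ is globally generated. Then $\mcD$ is a subbundle of $\mcL_{j}=\mcO(c_{j})^{r_{j}}$ for some $r_{j}$. As $\mcD\to\mcL_{j}$ is injective on fibres, $\Tor^{R}_{1}(k,-)$ vanishes in degree $j$ on each fibre of $\mcL'\oplus\mcL_{j}$. In lower degrees nothing has changed. This completes the induction.

Set $\mcL=\bigoplus_{j=0}^{m}\mcL_{j}$ and $L^{u}=\HH^{0}(\bbP^{n-1},\mcL(u))$. Then $L=\bigoplus_{u}L^{u}$ satisfies (1). For $j\le m$ the complex $(\Phi\otimes_{R}\mcL(u))_{j}$ is concentrated in homological degrees $0,\dots,j$. It is exact in positive degrees, because it is a complex of vector bundles whose fibres have this property. Its terms are sums of line bundles, and so have no cohomology in degrees $1,\dots,m$. Hence its complex of global sections, $(\Phi\otimes_{R}L^{u})_{j}$, is also exact in positive degrees. This proves (2).
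\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:polynomial}]
Set $b=a+d$. We may assume $b\ge0$. Fix a nonzero element $\Delta\in R_{b}$; the modules constructed below do not depend on it.

Let $Z$ be a minimal graded free resolution of $W$ over $R$, indexed cohomologically. Choose $g\ge0$ bounding the degrees of the generators of the finitely many nonzero modules $Z^{s}$ with $s\ge-1$. Choose $\ell\ge0$ bounding the degrees occurring in $V_{0},\dots,V_{d}$. Apply Lemma~\ref{le:family} with
\[
m=2b+d\ell+g\,,
\]
and set $S=R\otimes_{k}\Gamma$ and $M=\Hom_{\Gamma}(L,\Gamma)$. Bidegrees are written with the $R$-degree first. For $0\le j\le m$ the part $M_{-j}$ of $R$-degree $-j$ is a free $\Gamma$-module generated in degree $c_{j}$. Since $L^{0}$ is $m$-free and $L_{0}=\Gamma$, the map $\Delta\colon L_{0}\to L_{b}$ is nonzero. So is its dual $M_{-b}\to M_{0}$, and therefore
\begin{equation}
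\label{eq:nonzero}
\text{$\Delta$ does not annihilate the part of $M$ of $\Gamma$-degree $c_{b}$.}
\end{equation}

\emph{Step} 1. We claim that
\begin{equation}
\label{eq:ext-M}
\Ext^{p}_{S}(M,S)_{(b+j-q,\,-c_{j})}=0\quad\text{if $0\le p\le d$, \ $q\ge p$, \ and $0\le j\le b+d\ell$.}
\end{equation}
The complex $W_{S}=W\otimes_{k}\Gamma$ is dualizing for $S$. As $M$ is $\fm$-torsion and free over $\Gamma$, one has
\[
\RHom_{S}(M,W_{S})\simeq\susp^{-d}\RHom_{S}(M,R^{\vee}\otimes_{k}\Gamma)\simeq\susp^{-d}\Hom_{\Gamma}(M,\Gamma)=\susp^{-d}L\,.
\]
Duality with respect to $W_{S}$ now yields
\[
\RHom_{S}(M,S)\simeq\susp^{-d}\RHom_{S}(W_{S},L)\simeq\susp^{-d}\RHom_{R}(W,L)\,.
\]
So the space in \eqref{eq:ext-M} is $\Ext^{p-d}_{R}(W,L^{-c_{j}})_{w}$, where $w=b+j-q$.

The module $L^{-c_{j}}$ is zero in $R$-degrees less than $j$, since the $c_{i}$ increase strictly. Thus it has the form $F/F_{>m}$, with $F$ free and generated in degrees $\ge j$. As $w+g\le m$, the map $\Hom_{R}(Z,F)_{w}\to\Hom_{R}(Z,F/F_{>m})_{w}$ is bijective in cohomological degrees $\le1$. Hence the space in question is $\Ext^{p-d}_{R}(W,F)_{w}$. This is a sum of spaces $\Ext^{p-d}_{R}(W,R)_{w'}$ with
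\[
w'\le w-j\le b-p=a-(p-d)\,,
\]
and these vanish by \eqref{eq:vanishing}.

\emph{Step} 2. The minimal graded free resolution of $R$ over $R\otimes_{k}R$ has terms $R\otimes_{k}V_{p}\otimes_{k}R$. It splits as a complex of right $R$-modules, so tensoring it with $M$ gives a bigraded free resolution $G$ of $M$ over $S$, with
\[
G_{p}=\bigoplus_{j=0}^{m}G_{p,j}\quad\text{where}\quad G_{p,j}=R\otimes_{k}V_{p}\otimes_{k}M_{-j}\,.
\]
The generators of $G_{p,j}$ have bidegrees $(q-j,c_{j})$ with $q\ge p$. For $p\le d$ the differential maps $G_{p,j}$ into the sum of the $G_{p-1,j'}$ with $j'\ge j-\ell$. Hence the modules
\[
H_{p}=\bigoplus_{j>b+p\ell}G_{p,j}\qquad(0\le p\le d)
\]
form a subcomplex $H$ of the truncation $G_{\le d}$. Observe that $H$ is zero in $\Gamma$-degree $c_{b}$. By \eqref{eq:ext-M} one has $\Ext^{p}_{S}(M,G_{p}/H_{p})_{(b,0)}=0$ for $0\le p\le d$. Filtering $G_{\le d}/H$ by its truncations, one sees that there is no nonzero morphism $M\to G_{\le d}/H$ of bidegree $(b,0)$ in the derived category of bigraded $S$-modules.

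Let $\Omega$ be the $(d+1)$st syzygy of $M$ defined by $G$, and consider the exact triangle
\[
G_{\le d}\lra M\xra{\ \xi\ }\susp^{d+1}\Omega\lra\,.
\]
Suppose that $\Delta\xi=0$. Then multiplication by $\Delta$ on $M$ factors through a morphism $M\to G_{\le d}$ of bidegree $(b,0)$, and so, by the preceding paragraph, through $H$. Taking parts of $\Gamma$-degree $c_{b}$ contradicts \eqref{eq:nonzero}. Thus $\Delta\xi\ne0$ in $\Ext^{d+1}_{S}(M,\Omega)$.

\emph{Step} 3. Choose $c>c_{m}$, let $\mathbf{y}$ be the sequence $y_{1}^{c},\dots,y_{n}^{c}$, and set
\[
M'=M/\mathbf{y}M\quad\text{and}\quad N'=\Omega/\mathbf{y}\Omega\,.
\]
The generators of $G$ have $\Gamma$-degree at most $c_{m}$, whereas $\mathbf{y}\Omega$ lives in $\Gamma$-degrees $\ge c$. So $\Hom_{S}(G,\Omega)\to\Hom_{S}(G,N')$ is bijective in $\Gamma$-degree zero, and $\Delta$ does not annihilate $\Ext^{d+1}_{S}(M,N')$. The sequence $\mathbf{y}$ is regular on $M$ and annihilates $N'$. Replacing $M'$ by the Koszul complex on $\mathbf{y}$ with coefficients in $M$, and ignoring gradings, one finds
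\[
\Ext^{d+n+1}_{S}(M',N')\cong\bigoplus_{i=0}^{n}\Ext^{d+n+1-i}_{S}(M,N')^{\binom ni}\,.
\]
The summand with $i=n$ is not annihilated by $\Delta$. Finally, $M'$ has finite length.
\end{proof}

\section{Examples}
\label{se:examples}
We begin with the necessity of the unmixedness hypothesis in Theorem~\ref{th:main1}. The rings are variants of the one in \cite[Example~5.1]{IT}.

\begin{example}
\label{ex:embedded}
Let $R=k[[x,y]]/(x^{2m},xy)$ with $m\ge1$. This ring has dimension one and a unique minimal prime, and $\jac(R)=(x,y)$. We claim that $\jac(R)^{m-1}$ does not annihilate $\Ext^{2}_{R}(-,-)$.

The syzygy of $R/(x^{m})$ is $N=R/(x^{m},y)$. If $x^{m-1}$ annihilated $\Ext^{2}_{R}(R/(x^{m}),-)=\Ext^{1}_{R}(N,-)$, then multiplication by $x^{m-1}$ on $N$ would factor through a free module. But each map $N\to R$ has image in $(0:(x^{m},y))=(x^{m})$, so an endomorphism of $N$ factoring through a free module has image in $x^{m}N=0$. Since $x^{m-1}N\ne0$, the claim follows.
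\end{example}

The rest of the section is devoted to Theorem~\ref{th:main2}.

\subsection*{Almost complete intersections}
Let $R=P/I$, where $I$ is a homogeneous ideal of height $h=\nu-d$, and let $W$ be as in \eqref{eq:dualizing}. Since $R$ is perfect over $P$, there is an isomorphism
\begin{equation}
\label{eq:tor}
\Ext^{0}_{P}(W,R)\cong\Tor^{P}_{h}(R,R)(\nu)\,.
\end{equation}
Elements $f_{1},\dots,f_{h}$ of $I$ define classes in $\Tor^{P}_{1}(R,R)=I/I^{2}$, whose product lies in the right-hand side. The next result gives an obstruction to making this morphism $R$-linear.

\begin{proposition}
\label{pr:obstruction}
Suppose that $I=(f_{0},f_{1},\dots,f_{h})$, with the $f_{i}$ homogeneous, and that $R$ is not Cohen-Macaulay. Then the product $z$ of the classes of $f_{1},\dots,f_{h}$ is not in the image of $\Ext^{0}_{R}(W,R)\to\Ext^{0}_{P}(W,R)$.
\end{proposition}

\begin{proof}
We ignore gradings, and write $(-)^{*}$ for $\Hom_{P}(-,P)$. Let $K$ be the Koszul DG algebra over $P$ with exterior generators $\eps_{0},\dots,\eps_{h}$ and $\partial\eps_{i}=f_{i}$. Factor its augmentation $\beta\colon K\to R$ through a DG algebra resolution $F$ of $R$ that is a bounded complex of finite free $P$-modules; to get one, adjoin variables to $K$ to kill cycles and truncate in degree $\nu$. The class $z$ is represented by $\eps_{1}\cdots\eps_{h}\otimes1$ in $F\otimes_{P}R=\Hom_{P}(F^{*},R)$. Assume that $z$ comes from a morphism in $\dcat(R)$.

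We first show that $\eps_{0}z=0$. For any DG $K$-module $X$, precomposition with the action of $\eps_{0}$ commutes, up to sign, with the differential of $\Hom_{P}(X,R)$, because $f_{0}R=0$. This operator is natural in $X$. It kills $K$-linear maps, as $\eps_{0}$ acts trivially on $R$, and for $X=F^{*}$ it is multiplication by $\pm\eps_{0}$ on $F\otimes_{P}R$. If $E$ is an injective resolution of $P$, the quasi-isomorphisms
\[
F^{*}\lra\Hom_{P}(F,E)\longleftarrow\Hom_{P}(R,E)
\]
are $K$-linear, so $F^{*}\simeq\susp^{-h}W$ in $\dcat(K)$. Let $X\to F^{*}$ be a semifree resolution over $K$; it is a homotopy equivalence over $P$. By assumption the pull-back of $z$ to $X$ is represented by a $K$-linear map. Hence $\eps_{0}z=0$.

Under the self-duality $\susp^{h+1}K^{*}\cong K$, evaluation at $\eps_{0}\cdots\eps_{h}$ followed by $P\to R$ corresponds to $\pm\beta$. So the equality $\eps_{0}z=0$ says that the composite
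\[
\susp^{h+1}F^{*}\xra{\ \theta\ }\susp^{h+1}K^{*}\cong K\xra{\ \beta\ }R
\]
is zero in $\dcat(P)$, where $\theta$ is dual to $K\to F$. As $I$ has grade $h$, the complex $K$ has homology only in degrees zero and one. With $H=\HH_{1}(K)$, one has an exact triangle in $\dcat(P)$ and its dual:
\[
\susp H\lra K\xra{\ \beta\ }R\lra\quad\text{and}\quad\susp^{h+1}F^{*}\xra{\ \theta\ }K\xra{\ \alpha\ }B\lra\,,
\]
where $B=\susp^{h}\RHom_{P}(H,P)$. Since $\beta\theta=0$, one has $\beta=\rho\alpha$ for some $\rho\colon B\to R$. Since $IH=0$, the complex $B$ has no cohomology in negative degrees. Thus there are no nonzero morphisms $\susp H\to B$, and $\alpha=\gamma\beta$ for some $\gamma\colon R\to B$. The equality $\rho\gamma\beta=\beta$ shows, on taking $\HH^{0}$, that $\rho\gamma$ is the identity of $R$.

Therefore $R$ is a direct summand of $B$ in $\dcat(P)$. By its definition $B$ satisfies $\Tor^{P}_{i}(B,k)=0$ for $i>h$. So $R$ has projective dimension at most $h$ over $P$, and is Cohen-Macaulay. This is a contradiction.
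\end{proof}

\subsection*{A link of a product of Calabi-Yau hypersurfaces}
We use the standard fact that a link of a ring with free canonical module is an almost complete intersection; see \cite{Kunz,PS}.

Fix $t\ge1$ and a smooth hypersurface $Y_{0}\subset\bbP^{t+1}$ of degree $t+2$. Embed $Y=Y_{0}\times Y_{0}$ in $\bbP^{\nu-1}$ by the Segre map, where $\nu=(t+2)^{2}$, and let $C=P/J$ be its homogeneous coordinate ring. Then $C=\bigoplus_{j}\HH^{0}(Y,\mcO(j))$ has dimension $d=2t+1$ and codimension $h=\nu-d\ge6$. The canonical bundle of $Y$ is trivial, so the graded canonical module of $C$ is $C$. The K\"unneth formula gives
\begin{equation}
\label{eq:C}
\HH^{t+1}_{\fm}(C)\cong k^{2}\ \text{ in degree $0$,}\quad\text{and}\quad\HH^{i}_{\fm}(C)=0\ \text{ for $i\ne t+1,d$.}
\end{equation}
Choose an integer $e$ larger than $\nu$ and than the degrees of the generators of $J$, and general forms $f_{1},\dots,f_{h}\in J_{e}$. Set
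\[
T=P/(f_{1},\dots,f_{h})\,,\quad I=(f_{1},\dots,f_{h}):J\,,\quad R=P/I\,,\quad\text{and}\quad a=he-\nu\,.
\]
Note that $a\ge e\ge2$.

\begin{lemma}
\label{le:link}
The ring $R$ is a domain of dimension $d$ with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item One has $I=(f_{0},f_{1},\dots,f_{h})$ with $\deg f_{0}=a$, and there is an exact sequence
\[
0\lra C(-a)\xra{\ f_{0}\ }T\lra R\lra0\,.
\]
\item $\HH^{t}_{\fm}(R)\cong k(-a)^{2}$, and $\HH^{i}_{\fm}(R)=0$ for $i\ne t,d$. In particular $R$ has depth $t$, and $R_{\fp}$ is Cohen-Macaulay for $\fp\ne\fm$.
\item $R$ is normal if $t\ge2$.
\item $\jac(R)$ contains a nonzero element of degree $a+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear system $J_{e}$ is very ample on the blow-up of $\bbP^{\nu-1}$ along $Y$. By Bertini's theorem, $f_{1},\dots,f_{h}$ cut out on the blow-up a smooth irreducible variety $\widetilde X$ of dimension $d-1$ that is not contained in the exceptional divisor. Let $X$ be its image in $\bbP^{\nu-1}$. Away from $Y$ the $f_{i}$ define $X$ as a scheme, and at a general point of $Y$ they define $Y$, since $J_{e}$ generates the conormal bundle. Hence $T$ is a generically reduced complete intersection. It is therefore reduced, its minimal primes correspond to $X$ and $Y$, and $I$ is the prime ideal of $X$.

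(1) The canonical module of $T$ is $T(a)$, so $IT=\Hom_{T}(C,T)\cong C(-a)$.

(2) The module $\Hom_{T}(C,T)$ is generated by the map $1\mapsto f_{0}$, so the map $\Hom_{T}(T,T)\to\Hom_{T}(C(-a),T)$ is onto. By local duality $\HH^{d}_{\fm}(C(-a))\to\HH^{d}_{\fm}(T)$ is injective. As $T$ is Cohen-Macaulay, the sequence in (1) yields $\HH^{d-1}_{\fm}(R)=0$ and $\HH^{i}_{\fm}(R)\cong\HH^{i+1}_{\fm}(C)(-a)$ for $i\le d-2$. Now apply \eqref{eq:C}.

(3) By (2) the ring $R$ satisfies $(S_{2})$. The map $\widetilde X\to X$ is proper and birational, and its scheme-theoretic fibres are linear subspaces of the fibres of the blow-up. The locus in $X$ where the fibre has positive dimension has codimension at least two. Over its complement the fibres are reduced points, so there the map is a closed immersion and hence an isomorphism. Thus $X$, and with it $R$, is regular in codimension one.

(4) The $f_{i}$ define the smooth variety $X\setminus Y$ in $\bbP^{\nu-1}\setminus Y$, so some $h\times h$ minor of their Jacobian matrix is nonzero in $R$. Its degree is $h(e-1)=a+d$.
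\end{proof}

\begin{proposition}
\label{pr:vanishing}
The ring $R$ and the integer $a$ satisfy \eqref{eq:vanishing}.
\end{proposition}

\begin{proof}
Set $\omega=\HH^{0}(W)$. By Lemma~\ref{le:link}(2) there is an exact triangle
\[
\omega\lra W\lra\susp^{-t-1}k(a)^{2}\lra\,,
\]
and $\Ext^{q}_{R}(k,R)\cong\Ext^{q-t}_{R}(k,\HH^{t}_{\fm}(R))$ for $q<d$. As $t+1<d$, for each $i\le0$ one gets an exact sequence
\[
\Ext^{i+1}_{R}(k,k)(-2a)^{4}\lra\Ext^{i}_{R}(W,R)\lra\Ext^{i}_{R}(\omega,R)\,.
\]
The term on the left is zero for $i\le-2$. It lives in degree $2a$ for $i=-1$, and in degree $2a-1$ for $i=0$. Since $a\ge2$, it vanishes in degrees $\le a-i$ in all cases. The term on the right is zero for $i<0$. It thus remains to prove that any $\varphi\in\Ext^{0}_{R}(W,R)$ of degree at most $a$ induces the zero map $\omega\to R$. For this it is enough that $\varphi$ be zero in $\dcat(P)$.

By \eqref{eq:tor}, the image of $\varphi$ in $\dcat(P)$ is an element of $\Tor^{P}_{h}(R,R)$ of degree at most $a+\nu=he$. Lemma~\ref{le:link}(1) gives an exact sequence
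\[
R(-he)\cong\Tor^{P}_{h}(T,R)\lra\Tor^{P}_{h}(R,R)\lra\Tor^{P}_{h-1}(C,R)(-a)\,,
\]
in which the first map sends $1$ to the product $z$ of the classes of $f_{1},\dots,f_{h}$. The module $\Tor^{P}_{h-1}(C,R)\cong\Tor^{P}_{h-2}(C,I)$ lives in degrees $\ge e>\nu$, because $I$ does. So the term on the right vanishes in degrees $\le he$, and the image of $\varphi$ is a scalar multiple of $z$. As $R$ is not Cohen-Macaulay, Proposition~\ref{pr:obstruction} forces the scalar to be zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main2}]
By Proposition~\ref{pr:vanishing}, Theorem~\ref{th:polynomial} applies to $R$. It gives a ring $S=R[y_{1},\dots,y_{n}]$ of dimension $d+n$, and modules $M',N'$. One has $\jac(S)=\jac(R)S$, so Lemma~\ref{le:link}(4) shows that $\jac(S)$ does not annihilate $\Ext^{d+n+1}_{S}(M',N')$.

The ring $S$ is a domain, and it is normal for $t\ge2$ by Lemma~\ref{le:link}(3). By Lemma~\ref{le:link}(2), each localization $S_{\fp}$ is either Cohen-Macaulay, or has depth $t+j$ and dimension $2t+1+j$ for some $j\ge0$. This gives $(S_{t})$ and the inequality $2\depth S_{\fp}\ge\dim S_{\fp}-1$.

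The completion $\widehat S$ is a domain, since its associated graded ring is $S$. The map $S\to\widehat S$ is flat with geometrically regular fibres, so normality and the description of the localizations carry over. The Ext-module above has finite length and is unchanged by completion, and $\jac(\widehat S)=\jac(S)\widehat S$.
\end{proof}

\begin{remark}
The rings in Theorem~\ref{th:main2} have large dimension and non-isolated singularities, and we do not know the least dimension of an unmixed example. It is at least three, and at least five for normal domains, by \cite[Theorem~1.2]{IT}. The theorem concerns $\Ext^{\dim S+1}$ only. We have not determined whether the exponent two in Corollary~\ref{co:square} is also optimal for the singularity category of an unmixed ring.
\end{remark}

\end{document}
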